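\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{condition}{Condition}
\newtheorem{lemma}{Lemma}
\renewcommand{\thelemma}{A.\arabic{lemma}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\tPr}{\widetilde{\Pr}}

\title{Exact Randomization Inference for Treatment Effect Variation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A randomization test of whether a treatment effect is constant must cope with the unknown size of that effect. Ding, Feller and Miratrix (2016) obtain a valid but conservative test by maximizing the $p$-value over a confidence interval. We show that the nuisance parameter can be removed instead. We split each arm into random batches, center within batches, and re-randomize whole batches. The resulting $p$-value is exactly uniform in finite samples and requires no search. For smooth outcome distributions, it is asymptotically equal to the $p$-value of an oracle who knows the effect. We then turn to the weaker hypothesis that the two finite-population outcome distributions differ by a shift, for which validity was left open. The confidence interval method can reject this hypothesis, when it is true, with probability tending to one. The new test controls its level asymptotically, uniformly over all finite populations, and an explicit adjustment makes it valid in finite samples while retaining the oracle's local power. These guarantees extend to tests for variation beyond a linear model.
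\end{abstract}

\section{Introduction}

An average effect summarizes a randomized evaluation well only if the units respond to treatment in much the same way. Before carrying a program to a new population, or accepting a theory of which covariates moderate its impact, an analyst would therefore like to check for variation that remains unexplained. The simplest such check asks whether every unit has the same effect, $\tau$.

The obstacle is that $\tau$ is unknown, and estimating it changes the null distribution of the natural test statistics. Most remedies are asymptotic and assume independent sampling. They include martingale transformations (Koenker and Xiao, 2002), subsampling (Chernozhukov and Fern\'andez-Val, 2005), permutation tests of transformed statistics (Chung and Olivares, 2021, 2025), and a bootstrap for expectiles (Lu and Song, 2026). Ding, Feller and Miratrix (2016), hereafter DFM, gave a finite-sample remedy. Following Berger and Boos (1994), they run a Fisher Randomization Test (FRT) at every point of a confidence interval for $\tau$, take the largest $p$-value, and add the error rate of the interval. Their Proposition 1 shows that the result is valid. Later finite-sample procedures also guard against a worst case, either over $\tau$ (Guo et al., 2025) or over the individual effects (Caughey et al., 2023; Du and Li, 2026).

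This guarantee leaves three gaps. First, it is an inequality, and it says nothing about power. With 100 Normal outcomes, DFM report that their nominal 5\% test has size 1.9\%. Second, the maximization needs a grid that grows exponentially with the number of effect modifiers. Third, it covers only constant individual effects, whereas much of the literature asks whether the two outcome distributions are a shift apart. DFM suggested from simulations that tests of the first hypothesis generally remain valid for the second, and left the question open. Sudijono et al.\ (2026) recently proved finite-sample results of this kind for binary outcomes and zero shift. For general outcomes, FRTs are known to be asymptotically valid for weak nulls about parameters such as means, under regularity conditions (Wu and Ding, 2021; Cohen and Fogarty, 2022).

We address all three gaps with one procedure, which re-randomizes centered batches of units. Its $p$-value is exactly uniform under a constant effect, with no confidence interval and no search (Theorem~\ref{thm:exact}). For smooth outcomes it is asymptotically equal to the $p$-value of DFM's test run at the true $\tau$ (Theorem~\ref{thm:oracle}). Under the shift hypothesis, DFM's procedure can have type I error tending to one (Theorem~\ref{thm:fail}). By contrast, the excess error of the batch test obeys an explicit vanishing bound that holds for every finite population (Theorem~\ref{thm:uniform}). A small adjustment removes the excess altogether (Theorem~\ref{thm:ties}). To our knowledge, no earlier test with an unknown effect is known to combine oracle power with either exact size or finite-sample validity under the shift hypothesis.

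The batching device is old. Box (1953) and Moses (1963) split samples into small groups in order to compare dispersions when the locations are unknown. Lei and Bickel (2021) combine projection with a subgroup of permutations to remove regression nuisance parameters, and Basse et al.\ (2019) develop randomization tests that condition on auxiliary randomness. Theorem~\ref{thm:exact} is a short argument in this tradition. The work lies in showing that batching costs no asymptotic power for an omnibus statistic, and that it protects against the weaker null.

Section 2 sets out the hypotheses and recalls DFM's procedure. Section 3 presents the batch test and its power, Section 4 treats the shift hypothesis, and Section 5 adds covariates. Section 6 discusses what remains open. Proofs are in the supplementary materials that follow.

\section{Defining Treatment Effect Variation}

Consider $N$ units with potential outcomes $Y_i(1)$ and $Y_i(0)$, which together form the \emph{science table}. A uniformly random set of $N_1$ units is treated, and the other $N_0$ are controls. Write $n=\min(N_1,N_0)$, let $Z_i$ indicate treatment, and let $Y_i^{obs}=Y_i(Z_i)$. The science table is fixed unless we say otherwise. Throughout, $\|\cdot\|$ is the largest absolute value of a function, vector or matrix.

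\subsection{Constant effects and constant shifts}

The constant effect null is
\[
H_0^C:\quad Y_i(1)=Y_i(0)+\tau\quad\text{for all $i$, for some }\tau .
\]
Let $F_z$ be the CDF of the $N$ values $Y_i(z)$. The constant shift null is
\[
H_0:\quad F_1(y)=F_0(y-\tau)\quad\text{for all $y$, for some }\tau .
\]
Equivalently, $Y_i(1)=Y_{\pi(i)}(0)+\tau$ for some permutation $\pi$ of the units, and $H_0^C$ is the case in which $\pi$ is the identity.

If the units were independent draws from a population with shifted marginals, the observed data would have the same law as under a constant effect. Any test valid for $H_0^C$ would then be valid unconditionally. This argument is not available for the finite population, where $\pi$ creates unknown dependence between the arms.

\subsection{The confidence interval method}

Let $\widehat F_z$ be the empirical CDF in arm $z$ and $\widehat\tau$ the difference in means. DFM use the shifted Kolmogorov--Smirnov statistic
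\[
t_{SKS}=\sup_y\big|\widehat F_1(y+\widehat\tau)-\widehat F_0(y)\big| .
\]
For a candidate effect $\tau'$, impute the science table and let $p(\tau')$ be the probability that a fresh assignment gives a statistic at least as large as the observed one. We call $p(\tau)$, evaluated at the true effect, the \emph{oracle} $p$-value. Given a $(1-\gamma)$-level confidence interval $CI_\gamma$, their FRT-CI method reports
\[
p_\gamma=\sup_{\tau'\in CI_\gamma}p(\tau')+\gamma ,
\]
and their Proposition 1 states that $\Pr(p_\gamma\le\alpha)\le\alpha$ under $H_0^C$.

\section{An Exact Randomization Test}

\subsection{FRT batch method (FRT-B)}

Fix a batch size $m$ with $2\le m\le n$, and a tie-breaking scale $\delta\ge0$. Put
\[
K_z=\lfloor N_z/m\rfloor,\qquad K=K_1+K_0,\qquad \kappa=1/\min(K_1,K_0).
\]
The test has five steps.
\begin{enumerate}
\item In each arm $z$, draw $K_z$ disjoint batches of $m$ units uniformly at random, and set the remaining units aside.
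\item Subtract from each outcome the mean of its batch. Let $G_b$ be the empirical CDF of the residuals in batch $b$.
\item Compute
\[
t=\Big\|\frac1{K_1}\sum_{b\text{ treated}}G_b-\frac1{K_0}\sum_{b\text{ control}}G_b\Big\| .
\]
\item Label a uniformly random set of $K_1$ batches as treated, and call the recomputed statistic $\widetilde t$.
\item Let $\xi$ and $\widetilde\xi$ be independent standard logistic variables, and report
\[
p=\tPr\big(\widetilde t+\delta\widetilde\xi\ge t+\delta\xi\big),
\]
where $\tPr$ averages only over the new labels and $\widetilde\xi$.
\end{enumerate}
Under $H_0^C$, treating a batch adds a constant to all its outcomes, and step 2 removes that constant. The null is therefore sharp for the residuals.

\begin{theorem}\label{thm:exact}
For every science table satisfying $H_0^C$ and every $\alpha\in(0,1)$, we have $\Pr(p\le\alpha)=\alpha$ if $\delta>0$, and $\Pr(p\le\alpha)\le\alpha$ if $\delta=0$. The same holds when $t$ is any function of the batch residuals and the batch labels.
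\end{theorem}

In practice we would sample $B$ relabelings. For $\delta>0$, the usual Monte Carlo $p$-value is then exactly uniform on $\{1/(B+1),\ldots,1\}$. The cost is that of a single FRT. The proof also applies to stratified experiments, if batches are drawn and relabeled within strata.

\subsection{Power}

Exact size alone is cheap, since a coin flip has it. FRT-B discards the batch means and uses only a small fraction of the possible assignments, so we must ask what is lost. To study power we sample the units from a population, as DFM do in their simulations.

\begin{condition}\label{cond:smooth}
The $Y_i(0)$ are independent draws from a fixed distribution with a Lipschitz density and a finite fourth moment. As $N\to\infty$, $N_1/N\to r\in(0,1)$, $m\to\infty$, $m/N\to0$ and $\sqrt N\delta\to0$.
\end{condition}

\begin{theorem}\label{thm:oracle}
Under $H_0^C$ and Condition~\ref{cond:smooth}, $p-p(\tau)\to0$ in probability. For each $\alpha\in(0,1)$, FRT-B and the oracle test reach the same decision with probability tending to one. Both statements also hold under any alternatives for which the law of the observed data is contiguous to its law under this null.
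\end{theorem}

The theorem covers DFM's Normal and Log-Normal alternatives $Y_i(1)-Y_i(0)=1+\sigma_\tau Y_i(0)$ with $\sigma_\tau=O(N^{-1/2})$. It also gives a direct comparison with FRT-CI. Whenever $CI_\gamma$ covers $\tau$ we have $p_\gamma\ge p(\tau)+\gamma$, and therefore $p\le p_\gamma-\gamma+o_P(1)$.

Consistency against fixed alternatives needs no smoothness.

\begin{proposition}\label{prop:consistent}
Suppose that the units are independent draws from a population in which $Y(1)$ and $Y(0)$ have finite means, and that their distributions do not differ by a shift. If $N_1/N\to r\in(0,1)$, $m\to\infty$, $m/N\to0$ and $\delta\to0$, then $p\to0$ in probability.
\end{proposition}

\section{Testing for a Constant Shift}

\subsection{The confidence interval method can fail}

We first show that DFM's guarantee does not extend from $H_0^C$ to $H_0$, even asymptotically.

\begin{theorem}\label{thm:fail}
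Let $N_1=N_0\to\infty$. There are science tables satisfying $H_0$ with $\tau=0$, with outcomes in $[0,2]$ and no ties within either column, for which
\[
\sup_{|\tau'|\le1/4}p(\tau')\to0\quad\text{in probability.}
\]
Consequently, for fixed $0<\gamma<\alpha$, FRT-CI rejects at level $\alpha$ with probability tending to one. This holds both for the Neyman interval and for the exact interval obtained by inverting difference-in-means FRTs.
\end{theorem}

In these tables the outcomes form two tight clusters. Shifting by $\widehat\tau$ misaligns the clusters, and $t_{SKS}$ then \emph{decreases} as the arms become less alike. Negative dependence between the potential outcomes makes the arms unusually alike, and the test reads this as evidence against the null. There is no conflict with DFM's Proposition 1, because $H_0^C$ is false here. The example does show that observed data can distinguish the two nulls in a finite population.

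\subsection{Uniform validity of the batch method}

The FRT-B statistic is the norm of a difference of averages of bounded terms. This structure rules out such behavior, whatever the outcomes are.

\begin{theorem}\label{thm:uniform}
Let $0<\delta\le N^{-1/2}$. For every science table satisfying $H_0$ and every $\alpha\in(0,1)$,
\[
\Pr(p\le\alpha)\le\alpha+\epsilon,\qquad \epsilon=\frac{10\,m^2}{\delta}\Big(\frac{\log N}{n}\Big)^{2/3}.
\]
In particular, $p+\epsilon$ is a valid $p$-value for $H_0$ in finite samples.
\end{theorem}

No moment, continuity or non-degeneracy condition is needed. The proof shows that, to first order, dependence between the arms can only shrink the covariance of the difference between them. It then applies Anderson's (1955) inequality, which plays a similar role in Cohen and Fogarty (2022). The term $\epsilon$ cannot simply be dropped: Section~\ref{app:ties} gives a table with eight units for which $\Pr(p\le\alpha)>\alpha$.

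\subsection{A finite-sample adjustment}

The bound $\epsilon$ is too large to use at realistic sample sizes. When there are few ties, a much smaller adjustment suffices. Let $D$ be the largest number of disjoint pairs, each with one treated unit $i$ and one control unit $j$, that share a common value of $Y_i^{obs}-Y_j^{obs}$. Thus $D=1$ when the $N_1N_0$ differences are distinct. Define
\[
p^\dagger=\tPr\big(\widetilde t+\delta\widetilde\xi\ge t+\delta\xi-2D\kappa\big).
\]

\begin{theorem}\label{thm:ties}
For every science table satisfying $H_0$, every $\delta\ge0$ and every $\alpha\in(0,1)$, we have $\Pr(p^\dagger\le\alpha)\le\alpha$. If $m=o(\sqrt N)$, Theorem~\ref{thm:oracle} holds with $p^\dagger$ in place of $p$.
\end{theorem}

A single choice of the tuning constants satisfies all these results at once.

\begin{corollary}\label{cor:main}
Let $N_1/N\to r\in(0,1)$, and take $m=\lceil\log N\rceil$ and $\delta=1/(\sqrt N\log N)$.
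\begin{enumerate}
\item[(a)] The $p$-value $p$ is exactly uniform for every table in $H_0^C$.
\item[(b)] Uniformly over tables in $H_0$ and over $\alpha$, $\Pr(p\le\alpha)\le\alpha+O\{N^{-1/6}(\log N)^{11/3}\}$.
\item[(c)] Both $p^\dagger$ and $p+\epsilon$ are valid in finite samples for every table in $H_0$.
\item[(d)] In the setting of Theorem~\ref{thm:oracle}, all three $p$-values equal $p(\tau)+o_P(1)$.
\end{enumerate}
\end{corollary}

\section{Incorporating Covariates}

Let $W_i\in\mathbb R^k$ contain a constant and $k-1$ pre-treatment covariates. DFM test for variation beyond the linear model
\[
H_0^{W}:\quad Y_i(1)=Y_i(0)+\beta^\top W_i\quad\text{for all $i$, for some }\beta .
\]
Their statistic, $t_{RKS}$, is the Kolmogorov--Smirnov distance between the residuals from separate regressions on $W$ in the two arms. Write $p(\beta)$ for the corresponding oracle $p$-value. The weaker null allows units with equal covariates to exchange outcomes:
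\[
H_0^{W,\text{shift}}:\quad Y_i(1)=Y_{\pi(i)}(0)+\beta^\top W_i\ \text{ and }\ W_{\pi(i)}=W_i\quad\text{for all }i,
\]
for some $\beta$ and some permutation $\pi$. When $W$ encodes subgroups, this says that the distributions are a shift apart within each subgroup.

FRT-B needs one change. In step 2, we take the least squares residuals of the outcomes on $W$ within each batch. For $p^\dagger$, we let $D$ be the largest number of disjoint treated--control pairs $(i,j)$ with $W_i=W_j$ such that a single $\beta'$ satisfies $Y_i^{obs}-Y_j^{obs}=\beta'^\top W_i$ for all of them.

\begin{condition}\label{cond:cov}
The pairs $(W_i,Y_i(0))$ are independent draws from a fixed distribution. The vector $W$ is bounded, $E(WW^\top)$ is non-singular, and $E\{Y(0)^4\}<\infty$. The conditional density of $Y(0)$ given $W=w$ is Lipschitz, uniformly in $w$. The rates are as in Condition~\ref{cond:smooth}.
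\end{condition}

\begin{theorem}\label{thm:cov}
Theorems~\ref{thm:exact}, \ref{thm:oracle}, \ref{thm:uniform} and \ref{thm:ties} hold with $H_0^C$, $H_0$, $p(\tau)$ and Condition~\ref{cond:smooth} replaced by $H_0^W$, $H_0^{W,\text{shift}}$, $p(\beta)$ and Condition~\ref{cond:cov}.
\end{theorem}

The finite-sample statements hold for every $k$, and $\epsilon$ does not depend on $k$. Each batch loses up to $k$ degrees of freedom, so $m$ should be well above $k$. Computing $p$ takes $K$ small regressions and one FRT, in place of a search over a $k$-dimensional confidence region.

\section{Discussion}

The unknown effect need not cost a randomization test either its exactness or its first-order power. The same test extends to the constant shift hypothesis, where the confidence interval method can fail.

FRT-B depends on auxiliary randomness, which should be fixed before the outcomes are seen. Theorem~\ref{thm:oracle} shows that its influence vanishes in large samples. It can also be removed by quantile aggregation, as in Meinshausen et al.\ (2009). For fixed $\eta\in(0,1)$, take the $(1-\eta)$-quantile of a valid $p$-value given the observed data, and divide it by $1-\eta$. The result is non-randomized and, by Markov's inequality, still valid.

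Our results have limits. The power comparison is asymptotic, and it excludes densities with jumps, such as the Exponential. We have not run simulations, and we do not know the best batch size in moderate samples. With heavily tied outcomes, both $p^\dagger$ and $p+\epsilon$ can be very conservative at realistic sample sizes. Finally, parts (a) and (c) of Corollary~\ref{cor:main} concern different, though asymptotically equal, $p$-values. We do not know whether one consistent test can have size exactly $\alpha$ throughout $H_0^C$ and at most $\alpha$ throughout $H_0$.

\section*{References}
{\footnotesize\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Anderson, T. W. (1955). The integral of a symmetric unimodal function over a symmetric convex set and some probability inequalities. \emph{Proc. Amer. Math. Soc.} 6, 170--176.

Basse, G. W., Feller, A. and Toulis, P. (2019). Randomization tests of causal effects under interference. \emph{Biometrika} 106, 487--494.

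Berger, R. L. and Boos, D. D. (1994). P values maximized over a confidence set for the nuisance parameter. \emph{J. Amer. Statist. Assoc.} 89, 1012--1016.

Borell, C. (1974). Convex measures on locally convex spaces. \emph{Ark. Mat.} 12, 239--252.

Box, G. E. P. (1953). Non-normality and tests on variances. \emph{Biometrika} 40, 318--335.

Caughey, D., Dafoe, A., Li, X. and Miratrix, L. (2023). Randomisation inference beyond the sharp null: bounded null hypotheses and quantiles of individual treatment effects. \emph{J. R. Statist. Soc. B} 85, 1471--1491.

Chen, L. H. Y. and R\"ollin, A. (2010). Stein couplings for normal approximation. arXiv:1003.6039.

Chernozhukov, V., Chetverikov, D. and Kato, K. (2013). Gaussian approximations and multiplier bootstrap for maxima of sums of high-dimensional random vectors. \emph{Ann. Statist.} 41, 2786--2819.

Chernozhukov, V. and Fern\'andez-Val, I. (2005). Subsampling inference on quantile regression processes. \emph{Sankhy\=a} 67, 253--276.

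Chung, E. and Olivares, M. (2021). Permutation test for heterogeneous treatment effects with a nuisance parameter. \emph{J. Econometrics} 225, 148--174.

Chung, E. and Olivares, M. (2025). Quantile-based test for heterogeneous treatment effects. \emph{J. Appl. Econometrics} 40, 3--17.

Cohen, P. L. and Fogarty, C. B. (2022). Gaussian prepivoting for finite population causal inference. \emph{J. R. Statist. Soc. B} 84, 295--320.

Ding, P., Feller, A. and Miratrix, L. (2016). Randomization inference for treatment effect variation. \emph{J. R. Statist. Soc. B} 78, 655--671. arXiv:1412.5000.

Du, J. and Li, X. (2026). Sharp design-based inference for quantiles of individual treatment effects. arXiv:2611.00607.

Guo, W., Lee, J. and Toulis, P. (2025). ML-assisted randomization tests for detecting treatment effects in A/B experiments. arXiv:2501.07722.

H\'ajek, J. (1960). Limiting distributions in simple random sampling from a finite population. \emph{Publ. Math. Inst. Hungar. Acad. Sci.} 5, 361--374.

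Hoeffding, W. (1952). The large-sample power of tests based on permutations of observations. \emph{Ann. Math. Statist.} 23, 169--192.

Koenker, R. and Xiao, Z. (2002). Inference on the quantile regression process. \emph{Econometrica} 70, 1583--1612.

Lei, L. and Bickel, P. J. (2021). An assumption-free exact test for fixed-design linear models with exchangeable errors. \emph{Biometrika} 108, 397--412.

Lov\'asz, L. (1979). On the Shannon capacity of a graph. \emph{IEEE Trans. Inform. Theory} 25, 1--7.

Lu, H. and Song, X. (2026). Tuning-free tests for treatment effect heterogeneity via expectile processes. arXiv:2610.25986.

McDiarmid, C. (1989). On the method of bounded differences. In \emph{Surveys in Combinatorics}, 148--188. Cambridge University Press.

Meinshausen, N., Meier, L. and B\"uhlmann, P. (2009). p-values for high-dimensional regression. \emph{J. Amer. Statist. Assoc.} 104, 1671--1681.

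Moses, L. E. (1963). Rank tests of dispersion. \emph{Ann. Math. Statist.} 34, 973--983.

Sudijono, T., Dobriban, E. and Tchetgen Tchetgen, E. (2026). On the validity of Fisher randomization tests under the weak null. arXiv:2611.24821.

van der Vaart, A. W. (1998). \emph{Asymptotic Statistics}. Cambridge University Press.

Wu, J. and Ding, P. (2021). Randomization tests for weak null hypotheses in randomized experiments. \emph{J. Amer. Statist. Assoc.} 116, 1898--1913.
\par}

\bigskip
\begin{flushleft}\Large\bfseries Supplementary Materials\end{flushleft}
\setcounter{section}{0}\setcounter{equation}{0}
\renewcommand{\thesection}{A.\arabic{section}}
\renewcommand{\theequation}{A.\arabic{equation}}

Section~\ref{app:exact} proves exactness, Section~\ref{app:power} treats power, and Section~\ref{app:fail} constructs the counterexample. Sections~\ref{app:uniform} and \ref{app:ties} prove validity under the shift hypothesis. We prove Theorems~\ref{thm:exact}, \ref{thm:oracle}, \ref{thm:uniform} and \ref{thm:ties} with covariates, which establishes Theorem~\ref{thm:cov}. Setting $W_i=1$ recovers the original statements, and Corollary~\ref{cor:main} follows by substitution.

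\section{Exactness of the Batch Method}\label{app:exact}

Lay out $N$ slots: $K_1$ treated batches and $K_0$ control batches of $m$ slots each, and $N_z-K_zm$ spare slots in arm $z$. Assigning treatment and then drawing batches is equivalent to drawing a uniformly random bijection $\sigma$ from slots to units. Let $A_b$ be the set of units in batch $b$.

For a set $A$ of $m$ units, let $g_z(A)$ be the empirical CDF of the residuals from regressing $Y(z)$ on $W$ within $A$. Adding $\beta^\top W_i$ to the outcomes does not change these residuals. Hence, under $H_0^{W,\text{shift}}$,
\begin{equation}\label{eq:pi}
g_1(A)=g_0(\pi A)\qquad\text{for every }A .
\end{equation}
Set $c_b=1/K_1$ for treated batches and $c_b=-1/K_0$ for control batches. Then $t=\|U\|$ with $U=\sum_bc_bG_b$, and
\begin{equation}\label{eq:c}
\sum_bc_b=0,\qquad\sum_b|c_b|=2,\qquad\max_b|c_b|=\kappa\ge\frac2K\ge\frac{2m}N .
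\end{equation}
Let $\widetilde U$ be the relabeled version of $U$. Put $\widehat Q(x)=\tPr(\widetilde t+\delta\widetilde\xi\ge x)$, so that $p=\widehat Q(t+\delta\xi)$.

\medskip\noindent{\sc Proof of Theorem \ref{thm:exact}.}
Condition on the unordered collection $\{A_1,\ldots,A_K\}$. Since $\sigma$ is uniform, the treated batches form a uniformly random subcollection of size $K_1$. Under $H_0^W$, the residuals in a batch do not depend on its label. Therefore $\widehat Q$ is fixed by the conditioning, and $\widehat Q(x)$ is the conditional probability that $t+\delta\xi\ge x$. This gives $\Pr(p\le\alpha)\le\alpha$. If $\delta>0$, the conditional law of $t+\delta\xi$ is continuous, and equality holds. The form of the statistic played no role. $\Box$

\section{Equivalence with the Oracle}\label{app:power}

Assume Condition~\ref{cond:cov}, and let $C$ denote constants that depend only on the population and $r$. Let $X$ be the population residual of $Y(0)$ on $W$, so that $E(WX)=0$. Under $H_0^W$, every sample residual is unchanged if we replace the outcomes by the $X_i$.

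Write $F$ for the CDF of $X$ and $f(\cdot\mid w)$ for its conditional density. This density is uniformly Lipschitz and hence uniformly bounded. Define $\Omega=E(WW^\top)$, the bounded function $a(y)=E\{f(y\mid W)W\}$, and
\[
\psi_y(W,X)=1\{X\le y\}-F(y)+a(y)^\top\Omega^{-1}WX .
\]

\begin{lemma}\label{lem:expand}
Let $P_m$ be the empirical measure of $m$ independent units, and let $G$ be the empirical CDF of their least squares residuals. Then $G(y)=F(y)+P_m\psi_y+R(y)$, where $E\|R\|^2\le Cm^{-9/8}\log m$ for all large $m$.
\end{lemma}

\noindent{\sc Proof.}
Let $\widehat\Omega=P_m(WW^\top)$ and $v=\Omega^{-1}P_m(WX)$, so that
\begin{equation}\label{eq:R}
R(y)=G(y)-P_m1\{X\le y\}-a(y)^\top v .
\end{equation}
Let $\mathcal E$ be the event that $\|\widehat\Omega-\Omega\|\le m^{-1/8}$ and $|v|\le m^{-1/8}$. Both quantities have fourth moment at most $Cm^{-2}$, so $\Pr(\mathcal E^c)\le Cm^{-3/2}$. Since $\|R\|\le1+C|v|$, the Cauchy--Schwarz inequality gives $E(\|R\|^21_{\mathcal E^c})\le Cm^{-3/2}$.

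On $\mathcal E$, for large $m$, the least squares coefficient $\widehat u=\widehat\Omega^{-1}\Omega v$ satisfies $|\widehat u-v|\le Cm^{-1/8}|v|$ and $|\widehat u|\le2|v|$. Put $h_{y,u}=1\{X\le y+W^\top u\}-1\{X\le y\}$, and let $P$ be the population law. Then
\[
R(y)=(P_m-P)h_{y,\widehat u}+\{Ph_{y,\widehat u}-a(y)^\top\widehat u\}+a(y)^\top(\widehat u-v).
\]
By the Lipschitz condition, the middle term is at most $C|\widehat u|^2$ in absolute value. The last two terms are therefore bounded by $Cm^{-1/8}|v|$, whose second moment is at most $Cm^{-5/4}$.

For the first term, consider all $h_{y,u}$ with $|u|\le2m^{-1/8}$. Each satisfies $Ph_{y,u}^2\le Cm^{-1/8}$. Take grids of mesh $1/m$ for $u$ and for $y\in[-m,m]$, and treat $y<-m$ and $y>m$ as two further cells. Because $W$ and $f$ are bounded and $\Pr(|X|>m/2)\le C/m$, this covers the class by at most $m^C$ brackets of $L_1(P)$ width $C/m$. Their endpoints are bounded by 1 and have second moments at most $Cm^{-1/8}$. Bernstein's inequality and a union bound over the endpoints give
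\[
E\sup_{y,u}|(P_m-P)h_{y,u}|^2\le C\Big(\frac{m^{-1/8}\log m}{m}+\frac{\log^2m}{m^2}\Big).
\]
Adding the three bounds proves the lemma. $\Box$

\medskip\noindent{\sc Proof of Theorem \ref{thm:oracle}.}
We work under the null and put $s_N=(N_1N_0/N)^{1/2}$. Assignments, batches and relabelings are independent of the units, so we may condition on them.

\emph{Step 1: the batch remainders are negligible.} The remainders $R_1,\ldots,R_K$ are independent and identically distributed. View $\{R(y):y\in\mathbb R\}$ as a class of functions of a batch, with envelope $\|R\|$. In (\ref{eq:R}), the first two terms are monotone in $y$ with values in $[0,1]$. Cutting at quantiles of their expectations covers each by $C/x^2$ brackets of $L_2$ width $x\le1$. The third term needs at most $(C/x)^k$ brackets, since $a$ is bounded and $E|v|^2\le C$. The bracketing number of the class is thus $N_{[\,]}(x)\le(C/x)^{k+4}$, uniformly in $m$.

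The bracketing maximal inequality (van der Vaart, 1998, Corollary 19.35) bounds the expected supremum of an empirical process by a universal constant times $\int_0^\rho\{1+\log N_{[\,]}(x)\}^{1/2}dx$, where $\rho$ bounds the $L_2$ norm of the envelope. By Lemma~\ref{lem:expand}, we may take $\rho=Cm^{-9/16}(\log m)^{1/2}$. The mean of $R$ cancels because $\sum_bc_b=0$. So, for any fixed labeling,
\[
s_N\,E\Big\|\sum_bc_bR_b\Big\|\le C(N/K)^{1/2}\,m^{-9/16}\log m\le Cm^{-1/16}\log m\to0 .
\]

\emph{Step 2: the two observed statistics agree.} The class $\{\psi_y\}$ is Donsker, being contained in the sum of the centered indicators of half-lines and a bounded finite-dimensional class. For the same reason, $E\|\sum_{i\le j}\psi(W_i,X_i)\|\le C\sqrt j$ for all $j$. Let $\bar\psi_z$ be the average of $\psi$ over arm $z$, and put $J=s_N\|\bar\psi_1-\bar\psi_0\|$.

Lemma~\ref{lem:expand}, applied to each whole arm, gives $s_Nt_{RKS}=J+o_P(1)$. Dropping fewer than $m$ units from an arm changes $\bar\psi_z$ by $O_P(\sqrt m/N)=o_P(N^{-1/2})$. With Step 1, this gives $s_Nt=J+o_P(1)$.

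\emph{Step 3: the limit law is continuous.} Let $\mathbb G$ be the tight centered Gaussian limit of the empirical process indexed by $\{\psi_y\}$. Then $J$ converges in law to $\|\mathbb G\|$, whose CDF we call $\Psi$. Every centered ball has positive probability and Gaussian measures are log-concave (Borell, 1974). Hence $\log\Psi$ is finite and concave on $(0,\infty)$, and so it is continuous there.

It remains to check that $\Psi(0)=0$. Take $y$ with $0<F(y)<1$. If $\psi_y=0$ almost surely, then $a(y)^\top\Omega^{-1}WX$ takes only the two non-zero values $F(y)$ and $F(y)-1$. This is impossible, since given $W$ that variable is either zero or continuously distributed.

\emph{Step 4: the two reference distributions agree.} We use Hoeffding's (1952) argument. Draw two independent relabelings of the batches. They cross-classify the retained units into four cells. As $K\to\infty$, the cell proportions converge in probability to $r^2$, $r(1-r)$, $r(1-r)$ and $(1-r)^2$. The empirical processes of the four cells converge to independent copies of $\mathbb G$.

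The two normalized contrasts of $\psi$ are linear combinations of these four processes, and their coefficient vectors are orthonormal in the limit. By Step 1, the two relabeled statistics, multiplied by $s_N$, therefore converge to independent draws from $\Psi$. Since $s_N\delta\to0$, it follows that $\widehat Q(x/s_N)$ has mean tending to $1-\Psi(x)$ and variance tending to zero. By monotonicity and Step 3, the convergence is uniform in $x$, in probability. Hence
\begin{equation}\label{eq:plimit}
p=1-\Psi(J)+o_P(1).
\end{equation}
The same argument, with two independent unit-level assignments, gives $p(\beta)=1-\Psi(J)+o_P(1)$.

Thus $p-p(\beta)\to0$ in probability. The common limit law is uniform, so the probability that the two decisions differ also tends to zero. Both conclusions say that certain events have vanishing probability. They pass to contiguous alternatives, because the auxiliary randomness has the same conditional law under the null and the alternative. $\Box$

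\medskip\noindent{\sc Proof of Proposition \ref{prop:consistent}.}
The centered distributions of $Y(1)$ and $Y(0)$ differ, so their CDFs differ at a common continuity point $y$. By the law of large numbers, $EG_b(y)$ converges to the centered CDF of the relevant arm at $y$. The batches are independent, so $t\ge|U(y)|$ exceeds a positive constant with probability tending to one.

Given any data, let $\bar G$ be the average of all the $G_b$, and let $\bar G'$ be the average over the batches relabeled as treated. Then $\widetilde t=(K/K_0)\|\bar G'-\bar G\|$. At each point, $\bar G'$ has mean $\bar G$ and variance at most $1/K_1$, and the same holds for left limits. Both functions are CDFs. Chebyshev's inequality on a finite grid of quantiles of $\bar G$ then shows that $\widetilde t\to0$ in probability, uniformly in the data. Hence $p\to0$. $\Box$

\section{Why the Confidence Interval Method Fails}\label{app:fail}

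\noindent{\sc Proof of Theorem \ref{thm:fail}.}
Let $N_1=N_0=n$ be large, and put $\rho=1/(10n)$ and $q=\lfloor n^{1/3}\rfloor$. Choose $n$ distinct \emph{low} values in $[0,\rho]$ and $n$ distinct \emph{high} values in $[1,1+\rho]$. Fill each column of the table with these $2n$ values, so that $H_0$ holds with $\tau=0$. Arrange them so that $q$ units are high in both columns, $q$ are low in both, and $n-q$ are of each mixed type.

Let $x_z$ be the number of high outcomes observed in arm $z$. Define
\[
h=|x_1-x_0|,\qquad M=\max(x_1+x_0,\;2n-x_1-x_0).
\]
Because exactly $n$ units are treated, $x_1-x_0$ is the number of treated high--high units minus the number of treated low--low units. Thus $h\le q$, and $\Pr(h=0)\to0$ by H\'ajek's (1960) central limit theorem. Also $x_z/n\to1/2$ in probability. We may therefore restrict attention to data with $1\le h\le q$ and $0.48n\le x_z\le0.52n$.

\emph{The observed statistic.} By symmetry, suppose that $x_1>x_0$. Then $|\widehat\tau-h/n|\le\rho$, so $\rho<\widehat\tau<1/2$. Evaluating $\widehat F_1(y+\widehat\tau)-\widehat F_0(y)$ at $y=\rho-\widehat\tau$ and at $y=1+\rho-\widehat\tau$ gives
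\begin{equation}\label{eq:obs}
t_{SKS}\ge\frac{\max(n-x_1,\;x_0)}n=\frac{M-h}{2n}>0.4 .
\end{equation}

\emph{The reference distribution.} Classify the units into four cells, by original arm and by whether the observed outcome is high or low. For a fresh assignment, let $\widetilde x_z$ count the high units in new arm $z$. Let $\mathcal E$ be the event that both of the following hold:
\begin{enumerate}
\item[(i)] within every cell and for every $y$, the numbers of units with $Y_i^{obs}\le y$ in the two new arms differ by at most $n/100$;
\item[(ii)] $|\widetilde x_1-\widetilde x_0|>q$.
\end{enumerate}
This event does not involve $\tau'$, and its probability tends to one uniformly over the data considered. For (i), use Chebyshev's inequality on a finite grid of thresholds. For (ii), note that $\widetilde x_1$ is hypergeometric with variance of order $n$, while $q=o(\sqrt n)$. It suffices to show that, on $\mathcal E$, the new statistic $\widetilde t$ is smaller than $t_{SKS}$ for all $|\tau'|\le1/4$.

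Let $\widetilde F_z$ be the empirical CDF of the imputed values $Y_i^{obs}-\tau'Z_i$ in new arm $z$, and let $s$ be their difference in means. Then
\[
\widetilde t=\sup_y|\widetilde F_1(y+s)-\widetilde F_0(y)| .
\]
By symmetry, assume $s\ge0$. The four cells occupy intervals of length $\rho$ starting at $0$, $-\tau'$, $1$ and $1-\tau'$. On $\mathcal E$, we have $\|\widetilde F_1-\widetilde F_0\|\le0.04$, and each cell has mass at most $0.265$ in each new arm.

Put $u=(\widetilde x_1-\widetilde x_0)/n$, and let $v$ be the difference between the new arms in the proportion of originally treated units. Then $|u|,|v|\le0.02$ and $|s-u+\tau'v|\le\rho$, so $s<0.1$. There are two cases.

If $s\le|\tau'|-\rho$, each interval $(y,y+s]$ meets at most one cell. Hence $\widetilde t\le0.04+0.265<t_{SKS}$.

If $s>|\tau'|-\rho$, then $u\ge s-0.02(s+\rho)-\rho>-1/n$. So $u\ge0$, and (ii) gives $\widetilde x_1-\widetilde x_0>h$. The difference $\widetilde F_1(y+s)-\widetilde F_0(y)$ is always at least $-0.04$. It is at most $1-\widetilde x_1/n$ for $y\le1/2$, and at most $\widetilde x_0/n$ for $y>1/2$. Since $\widetilde x_1+\widetilde x_0=x_1+x_0$, comparison with (\ref{eq:obs}) gives
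\[
\widetilde t\le\max\Big\{0.04,\ \frac{M-(\widetilde x_1-\widetilde x_0)}{2n}\Big\}<\frac{M-h}{2n}\le t_{SKS}.
\]
This proves the first claim.

\emph{The intervals.} The Neyman interval is $\widehat\tau\pm O(n^{-1/2})$, so it lies in $[-1/4,1/4]$ for large $n$. For $|\tau'|>1/4$, the observed difference in imputed means is at least $|\tau'|/2$ in absolute value, while its reference variance is at most a constant times $\tau'^2/n$. By Chebyshev's inequality, the exact interval also excludes all such $\tau'$ for large $n$. In both cases $p_\gamma\le\gamma+o_P(1)$. $\Box$

\section{Uniform Validity under a Constant Shift}\label{app:uniform}

Fix a table in $H_0^{W,\text{shift}}$. By (\ref{eq:pi}), the residuals of all possible batches in both arms lie in one set of $d\le m\binom Nm\le N^m$ points. Every $g_z(A)$ is a step function with jumps in this set. We may therefore treat it as a vector in $[0,1]^d$, without changing $t$ or $\widetilde t$. Put
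\[
\ell=\log(2dN),\qquad\text{so that}\qquad1\le\ell\le(m+2)\log N .
\]
We need three lemmas. The first is the bounded differences inequality for permutations (see McDiarmid, 1989).

\begin{lemma}\label{lem:conc}
Let $T(\sigma)$ be a $d\times d$ matrix whose entries change by at most $c$ when the contents of two slots are exchanged. Then
\[
E\|T-ET\|\le c\sqrt{N\ell}\qquad\text{and}\qquad\Pr\big(\|T-ET\|>c\sqrt{N\ell}\big)\le1/N .
\]
\end{lemma}

\noindent{\sc Proof.}
Reveal the slots one at a time. The completions that follow two different choices for the current slot are matched by one exchange. Each martingale increment of an entry therefore has conditional range at most $c$. By Hoeffding's lemma, each centered entry is sub-Gaussian with variance proxy $Nc^2/4$. The standard maximal and union bounds over $d^2$ entries give both claims. $\Box$

\medskip
The second lemma is a Gaussian approximation for sums over the batches of a random partition. Its proof combines a Stein coupling, in the sense of Chen and R\"ollin (2010), with Gaussian interpolation.

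\begin{lemma}\label{lem:gauss}
Let $m\ge1$, let the weights $c_b$ satisfy (\ref{eq:c}), and let $h_1,\ldots,h_K$ map $m$-sets of units into $[0,1]^d$. Suppose that $U=\sum_bc_bh_b(A_b)$ has mean zero. Let $\Phi$ be a smooth function with bounded gradient such that $\sum_{i,j}|\partial_{ij}\Phi|\le L_2$ and $\sum_{i,j,l}|\partial_{ijl}\Phi|\le L_3$ everywhere. Then, for $\zeta\sim\mathcal N(0,\Gamma)$,
\[
|E\Phi(U)-E\Phi(\zeta)|\le\tfrac12L_2\|\cov(U)-\Gamma\|+(m+1)^2\kappa^2\big(2L_2\sqrt{N\ell}+L_3/3\big).
\]
\end{lemma}

\noindent{\sc Proof.}
Let $\bar h_b=h_b-Eh_b(A_b)$, so that $U=\sum_bc_b\bar h_b(A_b)$ and $\|\bar h_b\|\le1$. Let $I=(I_1,\ldots,I_m)$ be a uniformly random list of distinct units, independent of $\sigma$. Form $\sigma^{b,I}$ by swapping $I_1,\ldots,I_m$, in turn, into the slots of batch $b$. Each swap leaves the arrangement uniform given the slots already filled. Hence, given $I$, $\sigma^{b,I}$ has the law of $\sigma$ conditional on batch $b$ holding $I$.

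The swaps affect only batch $b$ and the slots that originally held $I$. So $\Delta_b=U(\sigma^{b,I})-U(\sigma)$ satisfies $\|\Delta_b\|\le(m+1)\kappa$. Since $\bar h_b(I)$ has mean zero and is independent of $U$, every function $\varphi:\mathbb R^d\to\mathbb R^d$ satisfies
\begin{equation}\label{eq:stein}
E\{U^\top\varphi(U)\}=\sum_bc_b\,E\big[\bar h_b(I)^\top\{\varphi(U+\Delta_b)-\varphi(U)\}\big].
\end{equation}
Define $T(\sigma)=\sum_bc_bE\{\bar h_b(I)\Delta_b^\top\mid\sigma\}$. Taking $\varphi$ linear shows that $ET=\cov(U)$.

We next show that $T$ concentrates. Exchange the contents of two slots, and let $\mathcal B$ consist of these slots together with any batches that contain them. Then $\mathcal B$ has at most $2m$ slots. If batch $b$ is outside $\mathcal B$ and no unit of $I$ sits in $\mathcal B$, then $\Delta_b$ is unchanged. At most two batches lie in $\mathcal B$, and $I$ meets the units in $\mathcal B$ with probability at most $2m^2/N$. By (\ref{eq:c}), each entry of $T$ changes by at most
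\[
2(m+1)\kappa\,\big(2\kappa+4m^2/N\big)\le4(m+1)^2\kappa^2 .
\]
Lemma~\ref{lem:conc} gives $E\|T-\cov(U)\|\le4(m+1)^2\kappa^2\sqrt{N\ell}$.

Finally, take $\zeta$ independent of $(\sigma,I)$, and let $V_s=\sqrt s\,U+\sqrt{1-s}\,\zeta$. For $0<s<1$,
\[
\frac{d}{ds}E\Phi(V_s)=\frac12E\Big\{\Big(\frac U{\sqrt s}-\frac\zeta{\sqrt{1-s}}\Big)^\top\nabla\Phi(V_s)\Big\}.
\]
Apply (\ref{eq:stein}) and Taylor's theorem to the term in $U$, and Gaussian integration by parts to the term in $\zeta$. The derivative equals
\[
\tfrac12E\sum_{i,j}(T_{ij}-\Gamma_{ij})\,\partial_{ij}\Phi(V_s),
\]
up to an error of at most $\tfrac12\sqrt s\,L_3(m+1)^2\kappa^2$. Integrating over $s$ proves the lemma. $\Box$

\medskip
The third lemma shows that the unknown permutation $\pi$ can barely inflate the covariance. For a uniformly random $m$-set $A$, the vectors $g_0(A)$ and $g_1(A)$ have the same law, by (\ref{eq:pi}). Let $\Sigma$ be their covariance matrix, and put $\omega=1/K_1+1/K_0\in[\kappa,2\kappa]$. From now on, $U=\sum_bc_bG_b$.

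\begin{lemma}\label{lem:cov}
We have $EU=0$ and $\cov(U)\preceq(1+5\kappa)\,\omega\Sigma$. For distinct batches, $\|\cov(G_b,G_{b'})\|\le\kappa/4$.
\end{lemma}

\noindent{\sc Proof.}
All the $G_b$ have the same mean, so $EU=0$. Let $(A,A')$ be a uniformly random pair of disjoint $m$-sets. The operator $\varphi\mapsto E\{\varphi(A')\mid A\}$ is the normalized adjacency operator of the Kneser graph. It is self-adjoint, and on mean-zero functions its eigenvalues are
\[
(-1)^j\prod_{i=0}^{j-1}\frac{m-i}{N-m-i},\qquad j=1,\ldots,m
\]
(Lov\'asz, 1979). Since $m/(N-m)\le\kappa\le1$, they all lie in $[-\kappa,\kappa^2]$. Each coordinate of $G_b$ has variance at most $1/4$, which gives the last claim.

Put $C_z=\cov\{g_z(A),g_z(A')\}$, $g=g_1-g_0$, and $C_*=\cov\{g(A),g(A')\}$. Expanding the sum that defines $U$ gives
\[
\cov(U)=\omega\Sigma-C_1/K_1-C_0/K_0+C_* .
\]
The eigenvalue bounds, applied to linear combinations of the coordinates, give $-C_z\preceq\kappa\Sigma$ and $C_*\preceq\kappa^2\cov\{g(A)\}\preceq4\kappa^2\Sigma$. Since $\kappa\le\omega$, the result follows. $\Box$

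\medskip\noindent{\sc Proof of Theorem \ref{thm:uniform}.}
Put $\nu=(m+1)^2\kappa^2$ and $\theta=(\nu\ell^2)^{1/3}/\delta$. We have $\kappa\le2m/n$, and $(m+1)(m+2)\le3m^2$ for $m\ge2$. Hence
\[
3\theta\le\frac3\delta\Big(\frac{6m^3\log N}n\Big)^{2/3}\le\epsilon .
\]
We will prove that $\Pr(p\le\alpha)\le\alpha+3\theta$. This is trivial if $2\theta>1$, so assume $2\theta\le1$.

\emph{Step 1: smoothing.} Let $\lambda=\ell/(2\theta\delta)$, so that $\lambda\ge\sqrt\ell/\delta\ge1/\delta$. Following Chernozhukov et al.\ (2013), we replace the norm by the smooth maximum
\[
\mu(u)=\lambda^{-1}\log\sum_{j=1}^d\big(e^{\lambda u_j}+e^{-\lambda u_j}\big).
\]
This function is even and convex, and $\|u\|\le\mu(u)\le\|u\|+\ell/\lambda$. The absolute values of its first, second and third partial derivatives sum to at most $1$, $2\lambda$ and $6\lambda^2$, respectively.

Let $\Lambda$ be the logistic CDF, whose first three derivatives are bounded by $1/4$. Set $\Phi_x(u)=\Lambda[\{\mu(u)-x\}/\delta]$. Then
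\begin{equation}\label{eq:smooth}
\Pr(\|u\|+\delta\xi\ge x)\le\Phi_x(u)\le\Pr(\|u\|+\delta\xi\ge x)+\theta/2 .
\end{equation}
By the chain rule, Lemma~\ref{lem:gauss} applies to every $\Phi_x$ with $L_2=3\lambda/(4\delta)$ and $L_3=13\lambda^2/(4\delta)$.

Let $\Gamma=(1+5\kappa)\omega\Sigma$ and $Q(x)=E\Phi_x(\zeta)$, with $\zeta\sim\mathcal N(0,\Gamma)$. The function $Q$ is non-random and continuous, and it decreases strictly from 1 to 0.

\emph{Step 2: the true distribution.} Anderson's (1955) inequality says that the probability of a symmetric convex set under a centered Gaussian law cannot increase when the covariance increases in the positive semidefinite order. The sublevel sets of $\Phi_x$ are symmetric and convex. By Lemma~\ref{lem:cov}, the mean of $\Phi_x$ under $\mathcal N\{0,\cov(U)\}$ is therefore at most $Q(x)$. Lemma~\ref{lem:gauss}, applied with this Gaussian law, and (\ref{eq:smooth}) give
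\begin{equation}\label{eq:true}
\Pr(t+\delta\xi\ge x)\le Q(x)+e_1\quad\text{for all }x,\qquad e_1=\nu\big(2L_2\sqrt{N\ell}+L_3/3\big).
\end{equation}

\emph{Step 3: the reference distribution.} Given the data and the batches, $\widetilde U$ has mean zero and covariance $\omega S$, where
\[
S=\frac1{K(K-1)}\sum_{b<b'}(G_b-G_{b'})(G_b-G_{b'})^\top .
\]
Lemma~\ref{lem:cov} gives $\|ES-\Sigma\|\le\kappa/4$. Exchanging two slots changes at most two of the $G_b$, and so it changes each entry of $S$ by at most $4/K\le2\kappa$. Also $\|\Sigma\|\le1/4$. By Lemma~\ref{lem:conc}, with probability at least $1-1/N$,
\[
\|\omega S-\Gamma\|\le2\kappa\big(2\kappa\sqrt{N\ell}+\kappa/4+5\kappa/4\big)\le7\kappa^2\sqrt{N\ell}\le2\nu\sqrt{N\ell}.
\]
Now apply Lemma~\ref{lem:gauss} to $\widetilde U$, with the $K$ observed batches as the units and with batch size one. Its bound only grows if we replace these parameters by $N$ and $m$. Using (\ref{eq:smooth}), we find that on the event above
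\begin{equation}\label{eq:ref}
\widehat Q(x)\ge Q(x)-e_2\quad\text{for all }x,\qquad e_2=\theta/2+\nu\big(3L_2\sqrt{N\ell}+L_3/3\big).
\end{equation}

\emph{Step 4: conclusion.} We may assume $\alpha+e_2<1$, since otherwise the next display is trivial. Choose $x$ with $Q(x)=\alpha+e_2$. When (\ref{eq:ref}) holds, $p\le\alpha$ implies $Q(t+\delta\xi)\le\alpha+e_2$, and hence $t+\delta\xi\ge x$. By (\ref{eq:true}),
\[
\Pr(p\le\alpha)\le\alpha+e_1+e_2+1/N .
\]
Since $\sqrt{N\ell}\le\sqrt\ell/\delta\le\lambda$,
\[
e_1+e_2\le\frac\theta2+\Big(\frac{15}4+\frac{13}6\Big)\frac{\nu\lambda^2}\delta\le\frac\theta2+\frac{6\nu\ell^2}{4\theta^2\delta^3}=2\theta .
\]
Finally, $1/N\le\kappa^{2/3}\le\theta$, which completes the proof. $\Box$

\section{The Finite-Sample Adjustment}\label{app:ties}

\noindent{\sc Proof of Theorem \ref{thm:ties}.}
Let $\mathcal T$ be the set of treated units. Each $j\in\pi\mathcal T\setminus\mathcal T$ is a control unit of the form $j=\pi(i)$ with $i$ treated. For this pair, $W_i=W_j$ and $Y_i^{obs}-Y_j^{obs}=\beta^\top W_i$. These pairs are disjoint, so $|\pi\mathcal T\setminus\mathcal T|\le D$.

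Choose a bijection $\iota:\pi\mathcal T\to\mathcal T$ that depends only on $\mathcal T$ and fixes $\pi\mathcal T\cap\mathcal T$ pointwise. Define $\sigma^*=\iota\circ\pi\circ\sigma$ on the treated slots, and $\sigma^*=\sigma$ on the control slots. Given $\mathcal T$, the map $\iota\circ\pi$ is a fixed permutation of $\mathcal T$. Hence $\sigma^*$ is again uniform.

Run FRT-B with the arrangement $\sigma^*$ and the same $\xi$, on the table whose two columns both equal $Y(0)$. Call the resulting quantities $t^*$, $\widetilde t^*$ and $p^*$. By Theorem~\ref{thm:exact}, $\Pr(p^*\le\alpha)\le\alpha$.

The control batches are the same in the two runs. By (\ref{eq:pi}), treated batch $b$ contributes $g_0(\pi A_b)$ in the actual run and $g_0(\iota\pi A_b)$ in the starred run. These agree unless $\pi A_b$ meets $\pi\mathcal T\setminus\mathcal T$, which happens for at most $D$ batches. Therefore $|t-t^*|\le D\kappa$, and $|\widetilde t-\widetilde t^*|\le D\kappa$ for every relabeling. It follows that $p^\dagger\ge p^*$, which proves validity.

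Now assume $H_0^W$ and Condition~\ref{cond:cov}. Given the covariates and the assignment, the outcome differences in any $k+1$ disjoint pairs have a joint density. Almost surely, they lie outside the column space of the corresponding $(k+1)\times k$ covariate matrix. So $D\le k$ almost surely, and $s_ND\kappa=O(m/\sqrt N)\to0$. The uniform convergence of $\widehat Q$ in Step 4 of the proof of Theorem~\ref{thm:oracle} then gives (\ref{eq:plimit}) for $p^\dagger$. The rest of that proof is unchanged. $\Box$

\medskip\noindent\emph{Some adjustment is necessary.}
Take $N_1=N_0=4$ and $m=2$, with two units of each type $(Y(1),Y(0))=(1,1)$, $(1,0)$, $(0,1)$ and $(0,0)$. Then $H_0$ holds. Let $d_z$ count the batches in arm $z$ whose two outcomes differ, so that $t=|d_1-d_0|/4$. Unless $d_1+d_0=2$, all relabelings give the same statistic, and $p$ is conditionally uniform for $\delta>0$. If $d_1+d_0=2$, then $\widetilde t=1/2$ with probability $1/3$, and $\widetilde t=0$ otherwise.

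Among the 70 assignments, the numbers of ones observed in the two arms are $(2,2)$ for 18 and are both odd for 16. They equal each of $(0,2)$, $(2,0)$, $(2,4)$ and $(4,2)$ once, and they have an odd sum for the other 32. An arm with two ones has $d_z=2$ with probability $2/3$, and $d_z=0$ otherwise. An arm with an odd number of ones has $d_z=1$. Hence
\[
\Pr(|d_1-d_0|=2)=\frac{18\cdot\frac49+4\cdot\frac23}{70}=\frac{16}{105},\qquad\Pr(d_1=d_0=1)=\frac{24}{105}.
\]
For $\alpha<1/3$, as $\delta\downarrow0$,
\[
\Pr(p\le\alpha)\to\frac{65}{105}\,\alpha+\frac{16}{105}\cdot3\alpha=\frac{113}{105}\,\alpha>\alpha .
\]

\end{document}
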